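# Single Element Recovery via Helly's Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the *single element recovery* problem, in which an algorithm must locate a positive coordinate of an unknown non-zero vector $x\in\mathbb{R}^N_{\ge 0}$ using linear queries. Assadi, Chakrabarty, and Khanna (ESA 2021) showed that a deterministic algorithm with $r$ rounds of adaptivity needs a round with at least $N^{1/r}-1$ queries. Their proof combines two applications of Farkas' lemma with Carathéodory's theorem, inside an induction over dual certificates.

We give a short proof of the same bound without duality. Consider the least number of coordinates needed to meet the support of every input consistent with the answers so far. This number starts at $N$ and must end at $1$. By Helly's theorem, any $k$ queries can be answered so that it drops by a factor of at most $k+1$. We include a proof of Helly's theorem, so the only outside fact used is that $k+2$ vectors in $\mathbb{R}^{k+1}$ are linearly dependent.

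## 1 Introduction

An algorithm that sees its input only through queries has two costs: how many queries it asks, and how many times it waits for answers. This note concerns the trade-off between these costs for a basic search problem. A *linear query* to a vector $x\in\mathbb{R}^N$ specifies a vector $q$ and receives $q\cdot x$.

**Problem 1 (Single element recovery).** Using linear queries to an unknown non-zero vector $x\in\mathbb{R}^N_{\ge0}$, find an index $j$ with $x_j>0$.

The natural algorithm is multiway search. In round $i$, split the remaining coordinates into $k_i+1$ nearly equal blocks and ask for the sum of every block but one. Continue in a block with positive sum, or in the unqueried block if all the answers are zero. This succeeds in $r$ rounds whenever $\prod_{i=1}^r(k_i+1)\ge N$.

The main theorem of Assadi, Chakrabarty, and Khanna [1, Theorem 1 and Corollary 4] says that no deterministic algorithm does better.

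### 1.1 Motivation and Perspective

The proof in [1] builds an adversary that keeps every small set of coordinates *safe*, meaning that some consistent input vanishes on it. The work lies in showing that suitable answers exist, and it takes four steps.

1. Farkas' lemma expresses the safety of a set through a polyhedron of dual multipliers for all the rounds so far.
2. A second use of Farkas' lemma turns the absence of a suitable answer into a certificate.
3. Carathéodory's theorem makes this certificate sparse.
4. The sparse certificate is summed and rescaled to contradict the dual form of the induction hypothesis.

The invariant itself, however, mentions only inputs and their zeros. This suggests the following question.

> *Can the adversary find its answers by reasoning directly about the consistent inputs?*

### 1.2 Our Results

We show that it can, and obtain a short proof of the full lower bound.

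> **Result 1.** Every deterministic $r$-round algorithm for Problem 1 has an input on which one of its rounds contains at least $N^{1/r}-1$ linear queries. (See Theorem 1.)

The proof gives the exact product form of the bound and the Transcript Creation Theorem of [1]. It allows query coefficients of either sign, and the number of queries in a round may depend on earlier answers. We do not revisit the graph connectivity results of [1].

### 1.3 Technical Overview

Suppose the algorithm asks $k$ queries. For a set $S$ of coordinates, the answers that keep $S$ safe form a convex subset of $\mathbb{R}^k$. The adversary wants a point in all these convex sets, as $S$ ranges over the small sets. By Helly's theorem, it suffices to handle $k+1$ small sets at a time. If their union is currently safe, then one consistent input vanishes on all of them, and the answer given by that input keeps them all safe.

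This observation replaces the four steps above. All it needs from the earlier queries is that they leave a convex set of consistent inputs. A single one-round lemma therefore serves for every round.

### 1.4 Related Works

The closest work is [1], which contains the only earlier proof of the theorem that we know. The restriction to the simplex, the notion of trapping a support element, and the adversary's invariant all come from there. Our contribution is the direct proof that the invariant can be maintained. The theorems of Helly and Carathéodory are classically linked by duality, and in hindsight the four steps of [1] establish an instance of Helly's theorem in dual form.

Our use of Helly's theorem is modeled on the textbook proof of Rado's centerpoint theorem [7]; see [5, Section 1.4] and Remark 2.5. The same idea underlies the "safe areas" of Mendes and Herlihy [6] in Byzantine agreement. Basu and Oertel [2] relate centerpoints and Helly numbers to the oracle complexity of convex optimization.

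Chakrabarti and Stoeckl [3] study the analogue of Problem 1 for Boolean inputs. Using round elimination, they prove trade-offs for queries modulo a fixed integer, and a two-round lower bound for queries with bounded integer coefficients. Those results do not cover arbitrary real queries.

### 1.5 Notation

We write $[N]=\{1,\dots,N\}$, and $\Delta=\{x\in\mathbb{R}^N_{\ge0}:\sum_j x_j=1\}$ for the simplex. A vector $x$ *vanishes on* $S\subseteq[N]$ if $x_j=0$ for all $j\in S$.

In round $i$, a deterministic $r$-round algorithm chooses an integer $k_i\ge0$ and a matrix $A_i\in\mathbb{R}^{k_i\times N}$, and receives $A_ix$. Both choices are arbitrary functions of the earlier answers. After round $r$, it outputs an index $j$ determined by the answers. It is *correct on $x$* if $x_j>0$.

## 2 Lower Bound for Single Element Recovery

This section proves Result 1 in the following form.

**Theorem 1.** *Suppose a deterministic $r$-round algorithm is correct on every $x\in\Delta$. Then there is an $x\in\Delta$ on which its query counts satisfy*
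$$\prod_{i=1}^r (k_i+1)\ \ge\ N.$$
*In particular, $k_i\ge N^{1/r}-1$ for some $i$.*

We use Helly's theorem for finite families, which is proved in Appendix A.

**Fact 2.1 (Helly [4]).** *Consider finitely many convex subsets of $\mathbb{R}^k$. If any $k+1$ or fewer of them have a common point, then all of them have a common point.*

### 2.1 A One Round Bound for Trapping

**Definition.** A set $S\subseteq[N]$ *traps* $K\subseteq\Delta$ if no vector of $K$ vanishes on $S$. Let $\tau(K)$ be the least size of a set that traps $K$.

The set $[N]$ traps every $K\subseteq\Delta$, so $\tau(K)$ is well defined. It is positive exactly when $K$ is non-empty. Also $\tau(\Delta)=N$, because $\Delta$ contains all $N$ standard basis vectors.

**Lemma 2.2.** *Let $K\subseteq\Delta$ be non-empty and convex, and let $A\in\mathbb{R}^{k\times N}$. There is an answer $a\in\mathbb{R}^k$ such that the convex set $K'=\{x\in K: Ax=a\}$ satisfies*
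$$\tau(K')\ \ge\ \frac{\tau(K)}{k+1}.$$
*In particular, $K'$ is non-empty.*

*Proof.* Call $S\subseteq[N]$ *small* if $|S|<\tau(K)/(k+1)$. For each small $S$, let
$$C_S=\{Ax \;:\; x\in K \text{ and } x \text{ vanishes on } S\}\subseteq\mathbb{R}^k .$$
This is a linear image of a convex set, so it is convex.

Take any $k+1$ or fewer small sets. Their union has fewer than $\tau(K)$ elements, so some $x\in K$ vanishes on it. The point $Ax$ then lies in $C_S$ for each of the chosen sets $S$.

By Fact 2.1, some point $a$ lies in $C_S$ for every small $S$. That is, for every small $S$, some $x\in K$ with $Ax=a$ vanishes on $S$. Hence no small set traps $K'$. ∎

### 2.2 The Bound for $r$ Rounds

*Proof of Theorem 1.* We answer the queries round by round. Let $K_i$ be the set of vectors in $\Delta$ consistent with the first $i$ rounds of answers, so $K_0=\Delta$. When the algorithm asks $A_i$, give the answer that Lemma 2.2 provides for $K_{i-1}$ and $A_i$. Then $K_i$ is non-empty and convex, and $\tau(K_i)\ge\tau(K_{i-1})/(k_i+1)$.

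On every input in $K_r$, the algorithm asks these same queries and outputs the same index $j$. Since it is correct on all these inputs, $\{j\}$ traps $K_r$. Therefore
$$1\ \ge\ \tau(K_r)\ \ge\ \frac{N}{\prod_{i=1}^r(k_i+1)},$$
and any $x\in K_r$ is the required input. ∎

The remarks below are not needed for Theorem 1.

**Remark 2.3 (Transcript creation).** Suppose $s_0\le N-1$ and $(k_i+1)s_i\le s_{i-1}$ for all $i\geq 1$. By induction, our answers give $\tau(K_i)>s_i$. Thus every set of at most $s_i$ coordinates is safe after round $i$, which is the conclusion of [1, Theorem 3].

**Remark 2.4 (Rational inputs).** Neither the proof above nor Appendix A uses limits or compactness. Both hold with $\mathbb{Q}$ in place of $\mathbb{R}$, where convexity refers to rational convex combinations. So for queries with rational coefficients, the bound holds even if the input is promised to be rational.

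**Remark 2.5 (Centerpoints).** The two-round case of Theorem 1 already implies the centerpoint theorem, which explains why Helly's theorem is the natural tool.

Given points $p_1,\dots,p_N\in\mathbb{R}^k$, let $A$ have them as columns. Consider the algorithm that asks $A$, receives $a$, and then queries all but one coordinate of a smallest set trapping $K_a=\{x\in\Delta:Ax=a\}$. This identifies a positive coordinate, so Theorem 1 gives an $a$ with $(k+1)\tau(K_a)\ge N$.

If a closed halfspace $H$ contains $a$, then $\{j:p_j\in H\}$ traps $K_a$, since a convex combination of points outside $H$ lies outside $H$. Hence every such $H$ contains at least $N/(k+1)$ of the points.

## A Self-Contained Proof of Fact 2.1

The following argument is due to Radon [8].

*Proof.* Let the sets be $C_1,\dots,C_m$, and induct on $m$. For $m\le k+1$, the conclusion is part of the hypothesis. Let $m\ge k+2$. By induction, for each $i$ there is a point $p_i$ that lies in every $C_\ell$ with $\ell\ne i$.

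The $m$ vectors $(p_i,1)\in\mathbb{R}^{k+1}$ are linearly dependent. So there are numbers $\lambda_i$, not all zero, with $\sum_i\lambda_ip_i=0$ and $\sum_i\lambda_i=0$. Scale them so that the positive ones sum to $1$. The negative ones then sum to $-1$, and
$$a\ :=\ \sum_{i:\,\lambda_i>0}\lambda_ip_i\ =\ \sum_{i:\,\lambda_i<0}(-\lambda_i)\,p_i$$
expresses one point as a convex combination in two ways.

Fix any $\ell$. At least one of the two sums omits the index $\ell$, and so uses only points of $C_\ell$. By convexity, $a\in C_\ell$. ∎
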